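\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\HS}{\mathbb{R}^N_+}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Classification without a priori bounds]{Singular $p$-Laplace problems in half-spaces: classification without a priori bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive solutions of $-\Delta_p u=f(u)$ in $\mathbb{R}^N_+$ that vanish on the boundary, for every $p>1$ and every positive continuous $f$ with $\liminf_{t\to0^+}f(t)/t^{p-1}>0$. Solutions exist if and only if $f$ is integrable at infinity, and all of them are one-dimensional and increasing. No bound on the solution and no monotonicity of $f$ is assumed. For sign-changing $f$, we prove boundedness in strips and classify the unbounded solutions under conditions on the primitive of $f$.
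\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$, $N\ge2$ and $\HS:=\{(x',x_N)\in\mathbb{R}^N\mid x_N>0\}$. We consider the problem
\begin{equation}\label{main}
\begin{cases}
-\Delta_p u=f(u)&\text{ in }\HS,\\
u>0&\text{ in }\HS,\\
u=0&\text{ on }\partial\HS,
\end{cases}
\end{equation}
where $f:(0,+\infty)\to\mathbb{R}$ is continuous and may blow up at zero at any rate. The model case is $f(t)=t^{-\gamma}+g(t)$ with $\gamma>0$. A solution is a function $u\in C^1(\HS)\cap C(\overline{\HS})$ that satisfies the equation weakly, with test functions in $C^1_c(\HS)$. We write $\Sigma_\lambda:=\{0<x_N<\lambda\}$.

For $p=2$ and globally Lipschitz $f$ with $f(0)\ge0$, Berestycki, Caffarelli and Nirenberg \cite{BCN1} proved that solutions increase in $x_N$. Qian, Wang and Wei \cite{QWW} recently removed the condition on $f(0)$ and showed that bounded solutions are one-dimensional (1D). For $p\ne2$ and regular $f$, monotonicity results for solutions whose gradient is bounded in strips can be found in \cite{FMS1,FMS2,EFMS}.

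Singular nonlinearities with $p\neq2$ were treated by Le \cite{Le} under the a priori assumption
\begin{equation}\label{strips}
u\in L^\infty(\Sigma_\lambda)\text{ for all }\lambda>0,\qquad \lim_{\lambda\to0^+}\|u\|_{L^\infty(\Sigma_\lambda)}=0.
\end{equation}
The main result of that paper reads as follows.

\begin{theoremA}[{\cite[Theorem 2]{Le}}]
Let $f$ be locally Lipschitz on $(0,+\infty)$ and strictly decreasing near zero, with $\lim_{t\to0^+}f(t)>0$. Suppose either that $f>0$, or that $\frac{2N+2}{N+2}<p<2$ and the zeros of $f$ form a discrete set. Then every solution of \eqref{main} satisfying \eqref{strips} is monotone increasing in $x_N$.
\end{theoremA}

Montoro, Muglia and Sciunzi \cite{MMS3} proved monotonicity for positive model nonlinearities with $\gamma>1$, again for solutions bounded in strips. The 1D symmetry obtained in \cite[Theorem 4]{Le} for positive $f$ requires \eqref{strips}, $p>\frac{2N+2}{N+2}$, that $f$ decrease near infinity, and that $\nabla u\to0$ uniformly as $x_N\to+\infty$.

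The classification results for singular problems that we know to be free of a priori bounds need a nonincreasing $f$ and $p\in\{2,N\}$. For $p=2$, symmetry for nonnegative nonincreasing $f$ goes back to Porretta and V\'eron \cite{PV}, and the resulting classification is given in \cite{Le2}. See also \cite{MMS1,MMS2} for $f(t)=t^{-\gamma}$ and \cite{GLZ} for this nonlinearity in cones. The case $p=N$, $f(t)=t^{-\gamma}$ is \cite[Theorem 9]{Le}. Some nonmonotone $f$ are covered in \cite{Le2} when $p=2$, provided that $u$ is bounded in a strip and that $f$ is nonincreasing and comparable to $t^{-\gamma}$ near infinity.

Our main result shows that for positive $f$ none of these restrictions is needed. We keep only the condition
\begin{equation}\label{f0}
\liminf_{t\to0^+}\frac{f(t)}{t^{p-1}}>0,
\end{equation}
which is weaker than the condition at zero in Theorem A.

\begin{theorem}\label{th:main}
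Let $p>1$ and let $f:(0,+\infty)\to(0,+\infty)$ be continuous and satisfy \eqref{f0}. Then \eqref{main} has a solution if and only if $\int_1^{+\infty}f<+\infty$. In that case, the solutions are exactly the functions given by
\begin{equation}\label{formula}
\int_0^{u(x)}\left(a^p+\frac{p}{p-1}\int_s^{+\infty}f(t)\,dt\right)^{-\frac1p}ds=x_N,\qquad a\ge0.
\end{equation}
In particular, every solution depends only on $x_N$ and satisfies $\frac{\partial u}{\partial x_N}>0$.
\end{theorem}

Thus, for positive $f$, one can delete from Theorem A the assumption \eqref{strips}, the monotonicity near zero and the Lipschitz continuity, and the conclusion becomes an explicit formula. No pointwise upper bound on $f$ is required, so $f$ may be unbounded at infinity. To our knowledge the result is new also for $p=2$. The following special case answers the question left open after Theorem 10 of \cite{Le}, and it removes the growth assumptions of \cite[Theorem 1.2]{ES} and \cite[Theorem 8]{Le}.

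\begin{corollary}
Let $p>1$ and $f(t)=t^{-\gamma}$. If $0<\gamma\le1$, then \eqref{main} has no solution. If $\gamma>1$, the solutions are given by
\[
\int_0^{u(x)}\left(a^p+\frac{p\,s^{1-\gamma}}{(p-1)(\gamma-1)}\right)^{-\frac1p}ds=x_N,\qquad a\ge0.
\]
\end{corollary}

We turn to nonlinearities that are positive near zero but may change sign. Set $p':=\frac p{p-1}$ and
\[
F(t):=p'\int_1^tf(s)\,ds,\qquad E_0:=\sup_{(0,+\infty)}F,\qquad \Psi_E(t):=\int_0^t\frac{ds}{(E-F(s))^{1/p}}.
\]
Here $\Psi_E(t)\in[0,+\infty]$ is defined whenever $E\in\mathbb{R}$ and $F\le E$ on $(0,t)$. Suppose that $F<E$ on $(0,t_*)$ and $\Psi_E(t_*)=+\infty$ for some $t_*\in(0,+\infty]$. Then $\Psi_E:[0,t_*)\to[0,+\infty)$ has an inverse $U_E$. It satisfies $U_E'>0$ and $(U_E')^p+F(U_E)=E$ on $(0,+\infty)$, so $U_E(x_N)$ solves \eqref{main}.

\begin{theorem}\label{th:sign}
Let $p>1$ and let $f:(0,+\infty)\to\mathbb{R}$ be continuous and positive near zero. Assume that, for some $\Lambda>0$,
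\begin{equation}\label{growth}
-\Lambda\le F(t)\le\Lambda t^p\quad\text{ for all }t\ge1.
\end{equation}
Let $u$ be any solution of \eqref{main}.
\begin{itemize}
\item[(i)] We have $u\le C(1+x_N)$ for some $C>0$, and \eqref{strips} holds.
\item[(ii)] If $u$ is unbounded, then $E_0<+\infty$. If in addition
\begin{equation}\label{nonflat}
F<E_0\text{ on }(0,+\infty)\quad\text{ or }\quad\Psi_{E_0}(t)=+\infty\text{ for some finite }t,
\end{equation}
then $u(x)\equiv U_E(x_N)$ for some $E\ge E_0$.
\end{itemize}
\end{theorem}

Condition \eqref{nonflat} always holds if $p\le2$ and $f$ is locally Lipschitz, because then $E_0-F(t)\le C(t-t_*)^2$ near a maximum point $t_*$ of $F$. By (i), assumption \eqref{strips} can also be deleted from the sign-changing case of Theorem A whenever \eqref{growth} holds. An example is $f(t)=t^{-\gamma}+\sin t$. If $F$ is largest at the first zero of $f$, we again obtain all solutions.

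\begin{proposition}\label{prop:once}
Let $p>1$ and let $f$ be continuous and satisfy \eqref{f0} and \eqref{growth}. Assume that $f>0$ on $(0,t_*)$, $F(t_*)=E_0$ and $\Psi_{E_0}(t_*)=+\infty$ for some $t_*\in(0,+\infty)$. Then the solutions of \eqref{main} are exactly the functions $U_E(x_N)$, $E\ge E_0$.
\end{proposition}

This applies, for instance, to $f(t)=t^{-\gamma}-t^{-\beta}$ with $1<\beta<\gamma$ and $p\le2$.

\begin{remark}
The lower bound in \eqref{growth} cannot in general be replaced by $F(t)\ge-\Lambda t^p$, nor can the positivity of $f$ be dropped from Theorem \ref{th:main}. Indeed, modifying an example of \cite{BCN1}, we see that $u=1-e^{-x_N}+x_Ne^{x_1}$ solves \eqref{main} with $p=2$ and $f(t)=1-t$. This solution is neither 1D nor bounded in strips. We do not settle monotonicity for sign-changing $f$ when both \eqref{strips} and \eqref{growth} fail, and we do not classify the bounded solutions for general sign-changing $f$.
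\end{remark}

Our proofs use neither moving planes nor the Kelvin transform. They rest on the function $Q=|\nabla u|^p+F(u)$, familiar from Modica \cite{Mod} and Caffarelli, Garofalo and Segala \cite{CGS}. It satisfies a differential identity in which $f$ does not appear. From this identity we derive a gradient estimate of Cheng--Yau type \cite{CY} that depends only on the size of $F$. An integral proof of such an estimate for $p$-harmonic functions is in \cite{WZ}, and Lipschitz bounds that do not depend on the size of $f$ are known in singular perturbation theory, see \cite{Caf,NST}. We then adapt the Carleson estimate of \cite{CFMS} to show that $u$ grows at most linearly. Finally, the upper limit of $Q$ at infinity determines the blow-down of $u$, and barriers turn this information into an identity. The lower bounds come from sliding radial subsolutions, in the spirit of \cite{BCN2,CS}.

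Section \ref{sect2} contains the barriers and the lower bounds. In Section \ref{sect3} we prove the gradient and Carleson estimates. In Section \ref{sect4} we carry out the blow-down analysis and prove the results stated above.

\section{Preliminaries}\label{sect2}

From now on, $f$ is continuous and positive near zero, and $u$ is a solution of \eqref{main}. We write $B_r^+(y):=B_r(y)\cap\HS$. The constants $c,C>0$ may change from line to line. We use the following standard facts.
\begin{itemize}
\item \emph{Weak comparison.} If $-\Delta_pv\le-\Delta_pw$ in a ball and $v\le w$ on its boundary, then $v\le w$ in the ball.
\item \emph{Hopf's lemma} \cite{Vaz}. Let $B$ be a ball and let $w\in C^1(\overline B)$ satisfy $w\ge0$, $w\not\equiv0$ and $0\le-\Delta_pw\in L^\infty(B)$. Then $\nabla w\ne0$ at every zero of $w$ on $\partial B$.
\item The local maximum principle and the weak Harnack inequality for uniformly elliptic linear operators in divergence form with bounded measurable coefficients \cite[Theorems 8.17 and 8.18]{GT}.
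\end{itemize}

Fix $\tau_0\in(0,1]$ such that $f>0$ on $(0,2\tau_0]$. Let $\zeta:[0,+\infty)\to[0,1]$ be continuous, with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,+\infty)$. For $0<\tau\le\tau_0$, put $F_\tau(t):=p'\int_1^t\zeta(s/\tau)f(s)\,ds$. Then $F_\tau\in C^1([0,+\infty))$ and
\[
F_\tau=F\text{ on }[\tau,+\infty),\qquad F_\tau\le F(\tau)\text{ on }[0,\tau],\qquad F_\tau'\le F'\text{ on }(0,+\infty).
\]
We set $F_*:=F_{\tau_0}$.

\subsection{Comparison with barriers}
The next lemma replaces the comparison principles that require $f$ to be monotone.

\begin{lemma}\label{lem:touch}
Let $x_0\in\HS$ and $t_0=u(x_0)$. Let $q$ be positive and $C^1$ near $t_0$, and let $\Theta'=q^{-1/p}$ there. Let $d$ be $C^2$ near $x_0$ with $|\nabla d|\equiv1$. If $\Theta(u)-d$ has a local maximum at $x_0$, then
\begin{equation}\label{touch}
(q+F)'(t_0)+p'q(t_0)^{1/p'}\Delta d(x_0)\ge0.
\end{equation}
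At a local minimum the opposite inequality holds.
\end{lemma}

\begin{proof}
The function $\phi:=\Theta^{-1}(d+\Theta(t_0)-d(x_0))$ is $C^2$ near $x_0$, and $\nabla\phi=q(\phi)^{1/p}\nabla d\neq0$. Hence
\[
p'\big(\Delta_p\phi+f(\phi)\big)=(q+F)'(\phi)+p'q(\phi)^{1/p'}\Delta d.
\]
At a local maximum, $u\le\phi$ near $x_0$ with equality at $x_0$. Suppose that \eqref{touch} fails. For small $r$, the function $\tilde\phi=\phi+|x-x_0|^4-r^4$ then satisfies $-\Delta_p\tilde\phi>f(u)$ in $B_r(x_0)$ and $\tilde\phi\ge u$ on $\partial B_r(x_0)$. Weak comparison gives $\tilde\phi(x_0)\ge u(x_0)$, which is false. The case of a minimum is symmetric.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $\alpha:=6+\frac{4N}{p-1}$. There are $\varepsilon_1,c_1>0$, depending only on $N$ and $p$, such that the following statements hold for all $r,M>0$.
\begin{itemize}
\item[(i)] Let $y\in\partial\HS$ and $0<\tau<M$. If $u<M$ in $B_r^+(y)$ and $|F|\le(M/r)^p$ on $[\tau,M]$, then
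\[
u(y+se_N)\le\tau+4\alpha Ms/r\quad\text{ for }0<s<r.
\]
\item[(ii)] Let $B_{2r}(y)\subset\HS$. If $u\ge M$ in $B_{r/2}(y)$ and $|F_*|\le\varepsilon_1(M/r)^p$ on $[0,M]$, then
\[
u(x)\ge c_1M(2r-|x-y|)/r\quad\text{ for }r/2\le|x-y|\le2r.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $[\tau,M]$, let $h(t)=(\alpha(2M-t)/r)^p$ and $q=h-F$, so that $h/2\le q\le2h$. The function $\Theta(t)=\int_\tau^{\max\{t,\tau\}}q^{-1/p}$ satisfies
\[
\frac{r(t-\tau)}{4\alpha M}\le\Theta(t)\le\frac{2r}\alpha\le\frac r3\quad\text{ for }0\le t\le M.
\]
Let $d=|x-y+re_N|-r$. Then $d\ge0$ in $\overline{\HS}$, and $d\ge(\sqrt2-1)r>r/3$ on the spherical part of $\partial B_r^+(y)$. Hence $\Theta(u)\le d$ on $\partial B_r^+(y)$. At a positive maximum of $\Theta(u)-d$ we would have $\tau<u<M$ and
\[
(q+F)'+p'q^{1/p'}\Delta d\le(-p\alpha+2p'N)h^{1/p'}/r<0,
\]
contrary to Lemma \ref{lem:touch}. So $\Theta(u)\le d$ in $B_r^+(y)$, and (i) follows because $d(y+se_N)=s$.

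(ii) Define $\beta>0$ by $\ln(1+1/\beta)=4\alpha$, and let $\varepsilon_1=(\alpha\beta)^p/2$. On $[0,M]$, let $h(t)=(\alpha(t+\beta M)/r)^p$ and $q=h-F_*$. Again $h/2\le q\le 2h$, so $\Theta(t)=\int_0^{\min\{t,M\}}q^{-1/p}$ satisfies
\[
\Theta(M)\ge2r,\qquad\Theta(t)\le\frac{2rt}{\alpha\beta M}.
\]
With $d=2r-|x-y|$ we have $\Theta(u)\ge d$ on the boundary of the annulus. At a negative minimum of $\Theta(u)-d$ we would have $0<u<M$ and
\[
(q+F)'+p'q^{1/p'}\Delta d\ge(p\alpha-4p'N)h^{1/p'}/r>0,
\]
contrary to Lemma \ref{lem:touch}. Thus (ii) holds with $c_1=\alpha\beta/2$.
\end{proof}

\begin{remark}\label{rem:decay}
If $u<M$ in some strip, then for each $\tau\in(0,M)$ part (i) applies with a small $r$ independent of $y$. Hence the second condition in \eqref{strips} follows from the first.
\end{remark}

\subsection{Lower bounds for solutions}
We call a level $T>0$ \emph{wide} if the set $\{u\ge T\}$ contains balls of arbitrarily large radius. The following lemma is a variant of \cite[Lemma 18]{Le} for continuous $f$.

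\begin{lemma}\label{lem:eigen}
If \eqref{f0} holds and $f>0$ on $(0,T]$, then $T$ is wide.
\end{lemma}

\begin{proof}
There is $c>0$ with $f(t)\ge ct^{p-1}$ on $(0,T]$. Choose $R$ so that the first Dirichlet eigenvalue $\lambda_1$ of $-\Delta_p$ in a ball of radius $R$ is less than $c$. Let $B$ be such a ball with $\overline B\subset\HS$, and let $\phi$ be its positive eigenfunction with $\max\phi=1$. Let $s>0$ be the largest number with $s\phi\le u$ in $B$.

If $s<T$, pick $s_1\in(s,T)$ with $\lambda_1s_1^{p-1}\le cs^{p-1}$. On $\{s_1\phi>u\}$ we have
\[
-\Delta_pu\ge c(s\phi)^{p-1}\ge-\Delta_p(s_1\phi).
\]
Testing with $(s_1\phi-u)^+$ gives $s_1\phi\le u$, a contradiction. Hence $u\ge T\phi$. Translating $B$, we get $u\ge T$ in $\{x_N>2R\}$.
\end{proof}

\begin{lemma}\label{lem:slide}
Let $T$ be wide and let $\bar x\in\HS$. If $\sup_{(0,u(\bar x)]}F<E<F(T)$, then $\Psi_E(u(\bar x))\ge\bar x_N$. In particular, if every level is wide, then $E_0<+\infty$.
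\end{lemma}

\begin{proof}
Let $t_0=u(\bar x)$, so that $t_0<T$. Fix $0<\tau\le\min\{\tau_0,t_0\}$ and $\mu>0$ with $E+2\mu T<F(T)$. The function $E+2\mu t-F_\tau(t)$ is positive on $[0,t_0]$ and negative at $T$. Let $b\in(t_0,T)$ be its first zero. Then $F'(b)\ge2\mu$, so $f(b)>0$. Put
\[
q(t)=E+\mu(b+t)-F_\tau(t),\qquad\Theta(t)=\int_0^{\min\{t,b\}}q^{-1/p}.
\]
We have $q(b)=0$ and $q(t)\ge\mu(b-t)$ on $[0,b]$. Hence $L:=\Theta(b)$ is finite. Choose $r$ with $p'N\max_{[0,b]}q^{1/p'}<\mu r$, and let
\[
Y=\{y\mid y_N>r+L\text{ and }u>b\text{ on }\overline{B_r(y)}\}.
\]
This set is open, and it is nonempty because $T$ is wide. We show that it is relatively closed in $\{y_N>r+L\}$.

Let $y\in\overline Y$ with $y_N>r+L$, and set $d=r+L-|x-y|$. Then $u\ge b$ on $\overline{B_r(y)}$, and
\begin{equation}\label{annulus}
\Theta(u)\ge d\quad\text{ for }r\le|x-y|\le r+L.
\end{equation}
Indeed, this holds on the two boundary spheres. At a negative minimum of $\Theta(u)-d$ we would have $u<b$ and $(q+F)'\ge\mu>-p'q^{1/p'}\Delta d$, contrary to Lemma \ref{lem:touch}.

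Suppose that $u(x_1)=b$ for some $x_1\in\overline{B_r(y)}$. The function equal to $b$ in $B_r(y)$ and to $\Theta^{-1}(d)$ in the annulus lies below $u$. Since $q(b)=0$, it is $C^1$ with zero gradient on $\overline{B_r(y)}$. Hence $\nabla u(x_1)=0$. On the other hand, take a small ball $B\subset B_r(y)$ with $x_1\in\partial B$. In $B$ we have $u-b\ge0$ and $-\Delta_pu>0$, so Hopf's lemma gives $\nabla u(x_1)\ne0$. This contradiction shows that $y\in Y$.

Therefore $Y=\{y_N>r+L\}$. In particular $u\ge b$ in $\{x_N\ge L\}$, so $\bar x_N<L$. Letting $y\to(\bar x',r+L)$ in \eqref{annulus}, we obtain
\[
\bar x_N\le\Theta(t_0)\le\tau(E-F(\tau))^{-1/p}+\Psi_E(t_0).
\]
The first claim follows as $\tau\to0$.

If all levels are wide and $E_0=+\infty$, then $\Psi_E(u(e_N))\ge1$ for all large $E$. This is impossible, since $\Psi_E(u(e_N))\to0$ as $E\to+\infty$.
\end{proof}

\section{A priori bounds for solutions}\label{sect3}

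\subsection{An interior gradient estimate}
In this subsection, $v\in C^1(\Omega)$ is a weak solution of $-\Delta_pv=g(v)$ in a ball $\Omega$, where $g$ is continuous on an open interval containing the range of $v$. We fix $G$ with $G'=p'g$ and set
\[
\rho=|\nabla v|,\qquad Q=\rho^p+G(v).
\]
In the open set $\{\rho>0\}$ the equation is locally uniformly elliptic with bounded right-hand side, so difference quotients give $v\in W^{2,2}_{\rm loc}$ there. On this set we define
\begin{gather*}
\nu=\nabla v/\rho,\qquad\Pi=I-\nu\otimes\nu,\qquad A=\Pi D^2v\,\Pi/\rho,\\
\kappa=\Pi\nabla\rho/\rho,\qquad H=\Div\nu.
\end{gather*}
Then $D\nu=A+\kappa\otimes\nu$. Consequently $(\nu\cdot\nabla)\nu=\kappa$ and
\[
H=\tr A,\qquad\tr\big((D\nu)^2\big)=|A|^2\ge\frac{H^2}{N-1},\qquad|D\nu|^2=|A|^2+|\kappa|^2.
\]
The equation reads $(p-1)\rho^{p-2}\partial_\nu\rho+\rho^{p-1}H=-g(v)$. It gives $\partial_\nu Q=-p'\rho^pH$, and therefore
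\begin{equation}\label{gradQ}
\nabla Q=\rho^p(p\kappa-p'H\nu).
\end{equation}
Every smooth vector field $w$ satisfies $\Div((w\cdot\nabla)w-w\Div w)=\tr((Dw)^2)-(\Div w)^2$. Mollifying $\nu$, which is continuous and in $W^{1,2}_{\rm loc}$, we get
\begin{equation}\label{divV}
\Div(\kappa-H\nu)=|A|^2-H^2\quad\text{ weakly in }\{\rho>0\}.
\end{equation}
Any bounded $W^{1,2}$ function with compact support in $\{\rho>0\}$ is an admissible test function.

\begin{lemma}\label{lem:sub}
Let $\ell\in\mathbb{R}$ satisfy $0<a_1\le\ell-G(v)\le a_2$ in $\Omega$. Set $\chi=(Q-\ell)^+$ and $\omega=\chi-\ln(1+\chi)$. Then $\omega\in W^{1,2}_{\rm loc}(\Omega)\cap C(\Omega)$ and
\begin{equation}\label{sub}
\int_\Omega\mathcal B\nabla\omega\cdot\nabla\varphi+\int_{\{Q>\ell\}}\chi|D\nu|^2\varphi\le0\quad\text{ for all }0\le\varphi\in C^1_c(\Omega).
\end{equation}
Here $\mathcal B$ is a measurable symmetric matrix whose eigenvalues lie between positive constants depending only on $p,a_1,a_2$.
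\end{lemma}

\begin{proof}
On the relatively closed set $\{Q\ge\ell\}$ we have $\chi+a_1\le\rho^p\le\chi+a_2$. So $\chi\in W^{1,2}_{\rm loc}(\Omega)$, and we may test \eqref{divV} with $\chi\varphi$. On $\{Q>\ell\}$, formula \eqref{gradQ} gives
\[
(\kappa-H\nu)\cdot\nabla\chi=\rho^p(p|\kappa|^2+p'H^2)\ge\chi(|\kappa|^2+H^2).
\]
It also gives $\chi(\kappa-H\nu)=\mathcal B\nabla\omega$ with
\[
\mathcal B=\frac{1+\chi}{\rho^p}\left(\frac1p\Pi+\frac1{p'}\nu\otimes\nu\right).
\]
Setting $\mathcal B=I$ elsewhere, we obtain \eqref{sub}.
\end{proof}

\begin{proposition}\label{prop:grad}
If $v>0$ and $|G(v)|\le(v/r)^p$ in $\Omega=B_r(x_0)$, then
\[
|\nabla v|\le Cv/r\quad\text{ in }B_{r/2}(x_0),
\]
where $C$ depends only on $N$ and $p$.
\end{proposition}

\begin{proof}
By scaling, we may assume that $x_0=0$, $r=1$ and $v(0)=1$. All constants below depend only on $N$ and $p$. Set $z=(Q^+)^{1/p}/v$. Then $|\nabla\ln v|\le z+1$ and $\{z>1\}\subset\{\rho>0\}$. On $\{z>1\}$ we define
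\[
\theta=\rho^p/Q,\qquad\epsilon=(\theta-\theta^{1/p})z,\qquad J=-H-(p-1)z,\qquad X=\kappa+J\nu.
\]
We have $|\theta-\theta^{1/p}|\le|\theta-1|\le z^{-p}$. Hence $\frac12\le\theta\le\frac32$ and $|\epsilon|\le1$ on $\{z\ge2\}$. From \eqref{gradQ} and $\rho/v=\theta^{1/p}z$ we get
\[
\nabla\ln z=\frac{\nabla Q}{pQ}-\frac\rho v\nu=\theta\kappa+\left(\frac{\theta J}{p-1}+\epsilon\right)\nu.
\]
Combining this with \eqref{divV}, we find
\begin{align*}
\Div X&=|A|^2-H^2-(p-1)z(H+\partial_\nu\ln z)\\
&=|A|^2+HJ-\theta zJ-(p-1)\epsilon z.
\end{align*}
Now use $|A|^2\ge H^2/(N-1)$, $H=-J-(p-1)z$ and Young's inequality. On $\{z\ge2\}$ they yield
\[
\Div X\ge cz^2-C|X|^2-C,\qquad X\cdot\nabla\ln z\ge c|X|^2-C.
\]
With these constants, fix $n\ge N+2p$ such that $nc-C\ge1$. Let $\eta\in C_c^\infty(B_1)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $B_{3/4}$. Testing with $\varphi=(z^n-2^n)^+\eta^{n+2}$, we obtain
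\begin{align*}
0&=\int(\varphi\Div X+X\cdot\nabla\varphi)\\
&\ge\int_{\{z>2\}}\eta^{n+2}\left[c(z^n-2^n)z^2+z^n|X|^2-C(n+1)z^n\right]\\
&\qquad-(n+2)\int_{\{z>2\}}z^n\eta^{n+1}|X||\nabla\eta|.
\end{align*}
After absorbing the factor $|X|$ in the last integral, we arrive at
\[
\int_{\{z>2\}}(z\eta)^{n+2}\le C\int_{\{z>2\}}(z\eta)^n.
\]
H\"older's inequality gives $\|z\|_{L^{n+2}(B_{3/4})}\le C$. Morrey's inequality, applied to $\ln v$, then gives $1/C\le v\le C$ in $B_{3/4}$.

In particular $|G(v)|\le C_0$ in $B_{3/4}$, and Lemma \ref{lem:sub} applies there with $\ell=C_0+1$. The subsolution $\omega$ satisfies $0\le\omega\le Cz^p$, so its norm in $L^2(B_{3/4})$ is at most $C$. By the local maximum principle, $\omega\le C$ in $B_{1/2}$. Hence $Q\le C$ and $\rho\le Cv$ in $B_{1/2}$.
\end{proof}

\subsection{Estimates up to the boundary}
We return to the solution $u$. Let $\varepsilon_0:=2^{-p}\min\{1,\varepsilon_1\}$.

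\begin{proposition}\label{prop:carleson}
There are $C_1,C_2\ge1$, depending only on $N$ and $p$, with the following property. Let $R>0$ and $m\ge1$ satisfy
\begin{equation}\label{Rm}
|F_*(t)|\le\varepsilon_0\left(\frac{t+m}R\right)^p\quad\text{ for all }t\ge0,
\end{equation}
and set $\hat u=\max\{u,C_1m\}$. Then
\begin{itemize}
\item[(i)] $|\nabla\ln\hat u|\le C_1/\min\{x_N,R\}$ almost everywhere in $\HS$;
\item[(ii)] $u\le C_2\,\hat u(y+Re_N)$ in $B_{R/2}^+(y)$, for every $y\in\partial\HS$.
\end{itemize}
\end{proposition}

\begin{proof}
We first note that \eqref{Rm} implies
\begin{equation}\label{RM}
|F_*|\le\min\{1,\varepsilon_1\}(M/r)^p\text{ on }[0,M]\quad\text{ whenever }M\ge m,\ r\le R.
\end{equation}

(i) Let $u(x)>m$ and $r=\min\{R,\operatorname{dist}(x,\{u\le1\})\}$, so that $0<r<x_N$. In $B_r(x)$ we have $F(u)=F_*(u)$. Hence Proposition \ref{prop:grad} applies to $v=u+m$, with $G=F(\cdot-m)$. It gives constants $c,C$, depending only on $N$ and $p$, such that
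\[
|\nabla u(x)|\le Cu(x)/r,\qquad u+m\ge2c\,u(x)\text{ in }B_{r/2}(x).
\]
Suppose now that $u(x)>C_1m$, where $C_1\ge\max\{1,2C,1/c,1/(cc_1)\}$. Then $M:=cu(x)\ge m$ and $u\ge M$ in $B_{r/2}(x)$. If we had $r<R$ and $2r\le x_N$, then \eqref{RM} and Lemma \ref{lem:barrier}(ii) would give $u\ge c_1M>1$ on $\partial B_r(x)$, contrary to the definition of $r$. So $r\ge\frac12\min\{x_N,R\}$, and (i) follows.

(ii) Let $S=\hat u(y+Re_N)$. Integrating (i) first vertically and then horizontally, we get
\begin{equation}\label{chain}
u(x)\le(3R/x_N)^{C_1}S\quad\text{ in }B_R^+(y).
\end{equation}
Let $\bar x$ maximize $(R-|x-y|)^{C_1}u(x)$ over $\overline{B_R^+(y)}$. Then $\bar x_N>0$ and $\delta:=R-|\bar x-y|>0$. Put $\sigma=2^{-C_1}/(32\alpha)$.

If $\bar x_N\ge\sigma\delta$, then \eqref{chain} gives $\delta^{C_1}u(\bar x)\le(3R/\sigma)^{C_1}S$.

If $\bar x_N<\sigma\delta$, then $B^+_{\delta/4}((\bar x',0))\subset B_{\delta/2}(\bar x)$. By maximality, $u<M:=2^{C_1}u(\bar x)+2m$ in this half-ball. Using \eqref{RM} and Lemma \ref{lem:barrier}(i) with $\tau=1$ and $r=\delta/4$, we find
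\[
u(\bar x)\le1+16\alpha\sigma M\le\tfrac12u(\bar x)+2m.
\]
Hence $u(\bar x)\le4m\le4S$.

In both cases the maximum is at most $CR^{C_1}S$, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:wide}
If \eqref{growth} holds and $u$ is unbounded, then every level is wide.
\end{lemma}

\begin{proof}
By \eqref{growth}, condition \eqref{Rm} holds with $m=1$ and some small $R$. By Proposition \ref{prop:carleson}(ii), there are points $x_k$ in $\{x_N\ge R/2\}$ with $u(x_k)\to+\infty$. By part (i), $\ln\hat u$ is Lipschitz in this half-space. Hence, for each fixed $\varrho>0$, the infimum of $u$ over $B_\varrho(x_k+\varrho e_N)$ tends to $+\infty$.
\end{proof}

\section{1D symmetry of solutions}\label{sect4}

\subsection{Blow-down analysis}
Throughout this subsection we assume that
\begin{equation}\label{standing}
F\text{ is bounded on }[1,+\infty)\quad\text{ and }\quad\text{the level }2\tau_0\text{ is wide.}
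\end{equation}
Constants may now depend on $f$ and $u$.

\begin{lemma}\label{lem:linear}
We have $u\le1+Cx_N$ in $\HS$. Moreover, there is $\lambda_*>0$ such that $u\ge\tau_0$ and $|\nabla u|\le C$ in $\{x_N\ge\lambda_*\}$.
\end{lemma}

\begin{proof}
Since $F_*$ is bounded, there is $K\ge1$ such that \eqref{Rm} holds with $m=KR$ for every $R\ge2$. By Proposition \ref{prop:carleson}(i), we have $\hat u\ge M:=e^{-C_1}u(Re_N)$ in $B_{R/4}(Re_N)$. If $M>C_1KR$, then $u\ge M$ in this ball. In that case \eqref{RM} and Lemma \ref{lem:barrier}(ii), with $r=R/2$, give $u(e_N)\ge2c_1M/R$. So $u(Re_N)\le CR$ in either case.

Proposition \ref{prop:carleson}(ii) now gives $u<CR$ in $B_R^+(0)$ for all $R\ge1$. We may assume that $C\ge1$ and $|F|\le C^p$ on $[1,+\infty)$. Given $y\in\partial\HS$, apply Lemma \ref{lem:barrier}(i) with $\tau=1$, any $r>1+|y|$ and $M=2Cr$. It yields $u(y+se_N)\le1+8\alpha Cs$ for all $s>0$.

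Next, fix $E\in(F(\tau_0),F(2\tau_0))$. By Lemma \ref{lem:slide}, $u(x)\le\tau_0$ implies $x_N\le\Psi_E(\tau_0)$. Let $\lambda_*=1+2\Psi_E(\tau_0)$. If $x_N\ge\lambda_*$ and $r=x_N/2$, then $u>\tau_0$ in $B_r(x)$. Proposition \ref{prop:grad} applies to $v=u+Kr$ in this ball and gives $|\nabla u(x)|\le C$.
\end{proof}

Let $E>E_0$. Then $\Psi_E$ is Lipschitz on $[0,+\infty)$. For $y_k\in\partial\HS$ and $R_k\to+\infty$, consider
\[
W_k(x)=\Psi_E(u(y_k+R_kx))/R_k.
\]
By Lemma \ref{lem:linear}, $0\le W_k\le C(x_N+1/R_k)$, and $|\nabla W_k|\le C$ for $x_N\ge\lambda_*/R_k$. So a subsequence converges locally uniformly in $\overline{\HS}$ to a Lipschitz function $W\ge0$ that vanishes on $\partial\HS$. We call $W$ a \emph{blow-down} of $\Psi_E(u)$, and we call it \emph{centered} if $y_k=0$ for all $k$.

Since $F$ is bounded on $[1,+\infty)$, for $E_0<E'<E$ there are $\delta\in(0,1)$ and $C>0$ such that
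\begin{equation}\label{gap}
\Psi_E\le(1-\delta)\Psi_{E'}+C\quad\text{ on }[0,+\infty).
\end{equation}

The next lemma transfers strict inequalities from a blow-down back to $u$.

\begin{lemma}\label{lem:PL}
Let $E>E_0$ and let $W$ be a centered blow-down of $\Psi_E(u)$.
\begin{itemize}
\item[(i)] If $W<x_N$ in $\HS$, then $\Psi_E(u)\le x_N$. Moreover, $\Psi_{E'}(u)\le x_N+C$ for some $E'\in(E_0,E)$.
\item[(ii)] If $W>x_N$ in $\HS$, then $\Psi_E(u)\ge x_N$.
\end{itemize}
\end{lemma}

\begin{proof}
Upper signs refer to (i) and lower signs to (ii). Fix $\tau\in(0,\tau_0]$. Choose $b>1$ such that $u<bR$ in $\overline{\Sigma_R}$ for all $R\ge1$, and choose $\mu>2p'N\sup(E+1-F_\tau)^{1/p'}$. Let $R=R_k\geq 1$, and let $\varepsilon>0$ satisfy $\varepsilon(1+\mu b)\le\min\{1,(E-E_0)/2\}$. For $0\le t\le bR$, define
\begin{gather*}
q_\pm(t)=E-F_\tau(t)\mp\varepsilon(1+\mu t/R),\\
\Theta_+(t)=\int_\tau^{\max\{t,\tau\}}q_+^{-1/p},\qquad\Theta_-(t)=\int_0^tq_-^{-1/p}.
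\end{gather*}
Since $q_\pm\ge(E-E_0)/2$, there is $C_3$, independent of $\varepsilon$ and $R$, such that
\begin{equation}\label{close}
|\Theta_\pm-\Psi_E|\le C_3(\varepsilon R+1)\quad\text{ on }[0,bR].
\end{equation}
Let $L=\sqrt{3(C_3+1)}$. We now fix $\varepsilon$ so small that, in addition, $\varepsilon(L+2)\le1$ and
\begin{equation}\label{top}
\pm(1-W(x',1))\ge(C_3+1)\varepsilon\quad\text{ for }|x'|\le L.
\end{equation}
In the cylinder $\Omega=\{|x'|<LR,\ 0<x_N<R\}$, consider $d_\pm=\pm(|x\pm\varrho e_N|-\varrho)$ with $\varrho=R/\varepsilon$. In $\overline\Omega$ we have
\begin{equation}\label{dpm}
\pm(d_\pm-x_N)=\frac{|x'|^2}{|x\pm\varrho e_N|+\varrho\pm x_N}\ge\frac{\varepsilon|x'|^2}{3R},\qquad|\Delta d_\pm|\le\frac{2N\varepsilon}R.
\end{equation}
For large $k$, \eqref{close} and the convergence $W_k\to W$ give
\[
|\Theta_\pm(u(x))-RW(x/R)|\le(C_3+1)\varepsilon R\quad\text{ in }\overline\Omega.
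\]
It follows that $\pm(\Theta_\pm(u)-d_\pm)\le0$ on $\partial\Omega$. On the bottom this is due to $u=0$ and \eqref{dpm}. On the top we also use \eqref{top}, and on the lateral side we use $\pm(W-x_N)\le0$ and the choice of $L$.

Suppose that $\pm(\Theta_\pm(u)-d_\pm)$ has a positive maximum in $\Omega$. In case (i) we have $u>\tau$ at the maximum point, because $d_+\ge0$. In both cases, at that point,
\[
\mp(q_\pm+F)'\ge\varepsilon\mu/R>p'q_\pm^{1/p'}|\Delta d_\pm|,
\]
contrary to Lemma \ref{lem:touch}. Hence $\pm(\Theta_\pm(u)-d_\pm)\le0$ in $\Omega$.

Now fix $x$ and let $k\to\infty$, so that $d_\pm(x)\to x_N$. In case (i) we obtain
\[
\Psi_E(u)\le\Psi_{E-\varepsilon}(u)\le x_N+\tau\big((E-E_0)/2\big)^{-1/p}.
\]
This proves the second claim of (i). In case (ii) we obtain $x_N\le\Psi_E(u)+\tau(E-E_0)^{-1/p}$. The remaining claims follow as $\tau\to0$.
\end{proof}

Let $Q=|\nabla u|^p+F(u)$ and
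\[
E^*:=\max\Big\{E_0,\ \lim_{\lambda\to+\infty}\sup_{\{x_N>\lambda\}}Q\Big\}.
\]
This number is finite by Lemma \ref{lem:linear}. For $E>E_0$ we have
\begin{equation}\label{eikonal}
E-Q=\big(1-|\nabla\Psi_E(u)|^p\big)\big(E-F(u)\big),
\end{equation}
and in $\{x_N\ge\lambda_*\}$ the last factor lies between two positive constants.

\begin{lemma}\label{lem:flat}
Assume that $E^*>E_0$, and let $W$ be the blow-down of $\Psi_{E^*}(u)$ along $(y_k,R_k)$. Suppose that $Q(y_k+R_kx_k)\to E^*$ for some points $x_k$ in a compact subset of $\HS$. Then $W\equiv x_N$.
\end{lemma}

\begin{proof}
Let $D$ be any open ball that contains the compact set and has its closure in $\HS$. The function $v_k(x)=u(y_k+R_kx)/R_k$ solves an equation of the type considered in Section \ref{sect3}, with $G_k(s)=F(R_ks)$ and $Q_k(x)=Q(y_k+R_kx)$. Fix $\ell\in(E_0,E^*)$. For large $k$, Lemma \ref{lem:sub} applies to $v_k$ in $D$ with $a_1,a_2$ independent of $k$. Let $\chi_k,\omega_k,\nu_k$ be the corresponding functions, which are uniformly bounded. Put $\omega^*=E^*-\ell-\ln(1+E^*-\ell)>0$.

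By the definition of $E^*$ and the hypothesis, both $\sup_D\omega_k$ and $\omega_k(x_k)$ tend to $\omega^*$. So $\psi_k=\sup_D\omega_k-\omega_k+1/k$ is a positive supersolution of a uniformly elliptic equation, and $\psi_k(x_k)\to0$. The weak Harnack inequality, applied along chains of balls, gives $\psi_k\to0$ in $L^1_{\rm loc}(D)$. By boundedness, the convergence also holds in $L^2_{\rm loc}(D)$.

Let $\eta\in C_c^\infty(D)$. The test function $\eta^2/\psi_k$ gives $\int\eta^2|\nabla\psi_k|^2\psi_k^{-2}\le C\int|\nabla\eta|^2$. By the Cauchy--Schwarz inequality, $\nabla\omega_k=-\nabla\psi_k\to0$ in $L^1_{\rm loc}(D)$. Then \eqref{sub} shows that $\chi_k|D\nu_k|^2\to0$ in $L^1_{\rm loc}(D)$.

The fields $Z_k=\omega_k\nu_k$, extended by zero where $\omega_k=0$, belong to $W^{1,2}_{\rm loc}(D)$. Since $\omega_k\le\chi_k\le C$, we have $DZ_k\to0$ in $L^1_{\rm loc}(D)$. By Poincar\'e's inequality, a subsequence of $Z_k$ converges almost everywhere to a constant vector. We may also assume that $\omega_k\to\omega^*$ almost everywhere. Thus $Q_k\to E^*$ and $\nu_k\to\xi$ almost everywhere in $D$, for some constant unit vector $\xi$. By \eqref{eikonal}, $\nabla W_k\to\xi$ almost everywhere, so $\nabla W=\xi$ in $D$.

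Such balls $D$ exhaust $\HS$. Hence $W$ is affine with $|\nabla W|=1$. As $W\ge0$ and $W=0$ on $\partial\HS$, we conclude that $W=x_N$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Under assumption \eqref{standing}, either $u\equiv U_E(x_N)$ for some $E>E_0$, or $\Psi_{E_0}(u)\le x_N$ in $\HS$.
\end{proposition}

\begin{proof}
Let $E>E'>E^*$. By \eqref{eikonal}, $|\nabla\Psi_{E'}(u)|\le1$ for large $x_N$. Together with Lemma \ref{lem:linear}, this gives $\Psi_{E'}(u)\le x_N+C$. By \eqref{gap}, every blow-down of $\Psi_E(u)$ is at most $(1-\delta)x_N$, so Lemma \ref{lem:PL}(i) gives $\Psi_E(u)\le x_N$. Letting $E\searrow E^*$, we get by monotone convergence
\begin{equation}\label{upper}
\Psi_{E^*}(u)\le x_N\quad\text{ in }\HS.
\end{equation}
If $E^*=E_0$, this is the second alternative. We assume from now on that $E^*>E_0$.

Choose $y_k\in\partial\HS$ and $R_k\to+\infty$ with $Q(y_k+R_ke_N)\to E^*$. By Lemma \ref{lem:flat}, along a subsequence,
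\[
\Psi_{E^*}(u(y_k+R_ke_N))/R_k\to1.
\]
In view of \eqref{gap}, no bound $\Psi_{E'}(u)\le x_N+C$ with $E_0<E'<E^*$ can hold.

Now let $W=\lim W_k$ be a centered blow-down of $\Psi_{E^*}(u)$. By \eqref{upper}, $W\le x_N$. By the preceding paragraph and Lemma \ref{lem:PL}(i), there is $\bar x\in\HS$ with $W(\bar x)=\bar x_N$. Hence
\[
W_k(\bar x)-W_k(\bar x',\bar x_N/2)\ge\bar x_N/2-o(1).
\]
The mean value theorem gives points $x_k$ on this vertical segment with $|\nabla W_k(x_k)|\ge1-o(1)$. By \eqref{eikonal} and the definition of $E^*$, we have $Q(R_kx_k)\to E^*$. Lemma \ref{lem:flat} yields $W\equiv x_N$.

Finally, let $E_0<E<E^*$. By \eqref{gap}, a blow-down of $\Psi_E(u)$ along a subsequence of $(0,R_k)$ is at least $x_N/(1-\delta)$. So $\Psi_E(u)\ge x_N$ by Lemma \ref{lem:PL}(ii). Letting $E\nearrow E^*$, we see that equality holds in \eqref{upper}, that is, $u\equiv U_{E^*}(x_N)$.
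\end{proof}

\subsection{Positive nonlinearity}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $u$ be a solution. By Lemma \ref{lem:eigen}, every level is wide. By Lemma \ref{lem:slide}, $E_0=p'\int_1^{+\infty}f$ is finite. Thus \eqref{standing} holds and Proposition \ref{prop:dichotomy} applies.

Since $F$ is strictly increasing, Lemma \ref{lem:slide} also gives $\Psi_E(u(x))\ge x_N$ whenever $F(u(x))<E<E_0$. Letting $E\nearrow E_0$, we get $\Psi_{E_0}(u)\ge x_N$. So the second alternative of Proposition \ref{prop:dichotomy} means that $u\equiv U_{E_0}(x_N)$. In both alternatives $\Psi_E(u)=x_N$ for some $E\ge E_0$. This is \eqref{formula} with $a^p=E-E_0$.

Conversely, let $\int_1^{+\infty}f<+\infty$ and $E\ge E_0$. Then $E-F$ is positive on $(0,+\infty)$ and bounded on $[1,+\infty)$. Hence $\Psi_E$ maps $[0,+\infty)$ onto itself, and $U_E(x_N)$ is a solution.
\end{proof}

\subsection{Sign-changing nonlinearity}

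\begin{proof}[Proof of Theorem \ref{th:sign}]
If $u$ is bounded, (i) follows from Remark \ref{rem:decay}. Let $u$ be unbounded. Every level is wide by Lemma \ref{lem:wide}, so $E_0<+\infty$ by Lemma \ref{lem:slide}. Together with the lower bound in \eqref{growth}, this gives \eqref{standing}. Now (i) follows from Lemma \ref{lem:linear} and Remark \ref{rem:decay}.

It remains to treat the second alternative of Proposition \ref{prop:dichotomy} under assumption \eqref{nonflat}. Since $u$ is unbounded, $\Psi_{E_0}(u)\le x_N$ implies that $\Psi_{E_0}(t)$ is finite for every $t>0$. Hence $F<E_0$ on $(0,+\infty)$. As $F$ increases near zero, we have $\sup_{(0,u(x)]}F<E_0$ for each $x\in\HS$. For every $E$ between these two numbers there is a level $T$ with $F(T)>E$, so Lemma \ref{lem:slide} gives $\Psi_E(u(x))\ge x_N$. Letting $E\nearrow E_0$, we conclude that $u\equiv U_{E_0}(x_N)$.
\end{proof}

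\begin{proof}[Proof of Proposition \ref{prop:once}]
Here $F$ is bounded on $[1,+\infty)$, and $U_E(x_N)$ is a well-defined solution for every $E\ge E_0$. Let $u$ be any solution. By Lemma \ref{lem:eigen}, every level $T<t_*$ is wide. In particular \eqref{standing} holds, since $f(t_*)=0$ forces $2\tau_0<t_*$.

In the second alternative of Proposition \ref{prop:dichotomy}, the condition $\Psi_{E_0}(t_*)=+\infty$ gives $u<t_*$. If $F(u(x))<E<E_0$, there is $T<t_*$ with $F(T)>E$, and Lemma \ref{lem:slide} gives $\Psi_E(u(x))\ge x_N$. Letting $E\nearrow E_0$, we obtain $u\equiv U_{E_0}(x_N)$.
\end{proof}

\end{document}
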